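\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
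\newcommand{\ba}{\backslash}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\opp}{\operatorname{i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Horospherical measures in higher rank: A short proof]{Classification of horospherical invariant measures in higher rank: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Kim classified the horospherical invariant Radon measures of Anosov subgroups, and more generally of hypertransverse subgroups, of semisimple real algebraic groups. We give a short proof of their theorem. It uses the convergence action on the limit set, conditional measures, and one covering argument.

No Gromov hyperbolic space is involved, so the classification holds for all transverse subgroups. The same argument handles normal subgroups, and the ergodicity of Burger--Roblin measures follows as a corollary.
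\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about a group action is to list its invariant measures. This paper treats that problem for \emph{horospherical actions} on homogeneous spaces of infinite volume.

Throughout, $\Gs$ is a connected semisimple real algebraic group and $\Ps=\Ms\As\Ns$ is a Langlands decomposition of a minimal parabolic subgroup. For a discrete subgroup $\Ga<\Gs$, the horospherical action is the right action of $\Ns\Ms$ on $\Ga\ba\Gs$. For lattices, its invariant measures were found by Furstenberg \cite{Fur}, Veech \cite{Vee} and Dani \cite{Dan}, and the answer is now part of Ratner's theory \cite{Rat}. When $\Ga$ is Zariski dense and of infinite covolume, one works on
$$
\E_\Ga:=\{[g]\in\Ga\ba\Gs : g\Ps\in\La(\Ga)\},
$$
where $\La(\Ga)\subset\Gs/\Ps$ is the limit set.

In rank one, the geometrically finite case is due to Burger \cite{Bur} and Roblin \cite{Rob}. Apart from measures on closed orbits, $\E_\Ga$ carries a single ergodic Radon measure up to scaling, the \emph{Burger--Roblin measure}. Many geometrically infinite groups were treated by Sarig \cite{Sar}, Ledrappier--Sarig \cite{LS} and Landesberg--Lindenstrauss \cite{LL}.

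In higher rank, Burger--Roblin measures were introduced by Edwards--Lee--Oh \cite{ELO}. Their ergodicity was proved by Lee--Oh \cite{LO1} for Borel Anosov subgroups and by Kim \cite{Kim} for a larger class. Landesberg--Lee--Lindenstrauss--Oh \cite{LLLO} classified the ergodic measures carried by directionally recurrent sets, for Anosov subgroups of products of rank one groups. They, and later Oh \cite{Oh}, asked what happens on the whole of $\E_\Ga$.

\subsection{Work of Choi--Kim}

These questions were answered by Choi and Kim, first for products of rank one groups \cite{CKt} and then for every $\Gs$ \cite{CK}. Their theorem applies to \emph{hypertransverse} subgroups. These are the transverse subgroups whose action on the limit set is modeled on a proper action on a proper geodesic Gromov hyperbolic space.

Their proof has two stages, each built on a covering argument. The first shows that an ergodic measure lives over the ``guided limit set'' of a given loxodromic element \cite[Theorem 6.3]{CK}. The second uses this to show that translation by the Jordan projection of that element does not decrease the measure \cite[Theorem 6.4]{CK}. Both stages rest on a calculus of aligned geodesics in the hyperbolic space, a comparison of three kinds of shadows, and estimates in Tits representations. The purpose of this paper is to prove the same theorem without these tools.

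\subsection{Main results for Borel Anosov subgroups}

We begin with the case that answers the questions above. Definitions are in Sections \ref{sec:Hor} and \ref{sec:Dyn}.

\begin{theorem}[{\cite[Theorem 1.5]{CK}}]\label{thm:Anosov}
Let $\Ga<\Gs$ be a Zariski dense Borel Anosov subgroup. Up to scaling, every $\Ns\Ms$-invariant ergodic Radon measure on $\E_\Ga$ is a Burger--Roblin measure of $\Ga$.
\end{theorem}

\subsection{Measure classification in full generality}

Let $\theta$ be a non-empty set of simple roots, with flag manifold $\F_\theta=\Gs/\Ps_\theta$ and partial Cartan subspace $\fa_\theta$. The group $\Gs$ acts on the \emph{$\theta$-horospherical foliation} $\Hor_\theta=\F_\theta\times\fa_\theta$ through the Iwasawa cocycle $\sigma_\theta$. A $\Ps_\theta$-transverse subgroup $\Ga$ has a limit set $\La_\theta(\Ga)\subset\F_\theta$ and a conical limit set $\La_\theta^\con(\Ga)$. They determine invariant subsets
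$$
\Rc_{\Ga,\theta}:=\La_\theta^\con(\Ga)\times\fa_\theta\quad\subset\quad
\E_{\Ga,\theta}:=\La_\theta(\Ga)\times\fa_\theta\quad\subset\quad\Hor_\theta.
$$

\begin{theorem}\label{thm:transverse}
Let $\Ga<\Gs$ be a Zariski dense $\Ps_\theta$-transverse subgroup. Up to scaling, the $\Ga$-invariant ergodic Radon measures on $\Rc_{\Ga,\theta}$ are exactly the Burger--Roblin measures $\mu_\nu^\BR$, where $\nu$ ranges over the divergence-type Patterson--Sullivan measures of $\Ga$ on $\F_\theta$.
\end{theorem}

For hypertransverse subgroups this is \cite[Theorem 1.14]{CK}, whose ergodicity half comes from \cite{Kim}. It is not known whether every transverse subgroup is hypertransverse \cite[Section 5.4]{CK}, and to our knowledge the statement above is new. Theorem \ref{thm:main} replaces Zariski density by non-arithmeticity and contains the main theorem \cite[Theorem 6.1]{CK}. Theorem \ref{thm:qi} covers normal subgroups.

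\begin{corollary}[{\cite[Corollary 1.15]{CK}}]\label{cor:rel}
Let $\Ga<\Gs$ be a Zariski dense relatively $\Ps_\theta$-Anosov subgroup, and let $\mu$ be a $\Ga$-invariant ergodic Radon measure on $\E_{\Ga,\theta}$. Then either
\begin{enumerate}
\item $\mu$ is a multiple of a Burger--Roblin measure supported on $\Rc_{\Ga,\theta}$, or
\item $\mu$ is supported on a closed $\Ga$-orbit in $\E_{\Ga,\theta}\smallsetminus\Rc_{\Ga,\theta}$.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite[Section 6.5]{CK}, the $\Ns$-ergodic measures are obtained from the $\Ns\Ms$-ergodic ones by averaging over $\Ms$ and applying \cite{LO2,Kim}. That short deduction is unaffected and is not repeated here. We do not reprove the results of \cite{CK} on guided limit sets, since the classification no longer needs them.
\end{remark}

\subsection{On the proof}

As in \cite{Sar,LS,LL,LLLO,CK}, the goal is to show that an ergodic measure $\mu$ is quasi-invariant under translations of $\fa_\theta$. There are three steps.

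\begin{enumerate}
\item By ergodicity, the conditional measures of $\mu$ on the fibers $\{x\}\times\fa_\theta$ live on cosets of one closed subgroup $H<\fa_\theta$, which preserves the class of $\mu$ (Lemma \ref{lem:fibers}). So it is enough to find \emph{approximate} translations that keep \emph{some} positive mass.

\item Cover a compact set of conical points by small translates $gU$ of a suitable fixed open set $U$, with no redundant member. If $h\overline U\subset U$, the convergence property forces the sets $ghU$ to have bounded overlap. Applying $ghg^{-1}$ on $gU$ then translates a definite amount of mass by roughly $\sigma_\theta(h,\cdot)$ (Proposition \ref{prop:translate}). Hence this vector is close to $H$.

\item Take $h=\eta\varphi^n$ and $h=\eta\varphi^{n+1}$, where $\varphi$ is loxodromic and $\eta$ sends its attracting point into $U$. The two vectors differ by roughly the Jordan projection of $\varphi$, which therefore lies in $H$ (Theorem \ref{thm:qi}).
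\end{enumerate}

The saving comes from the last two steps. In \cite{CK} the translation is by exactly the Jordan projection and loses no mass, which requires typical points to follow long pieces of the axis of $\varphi$. Here $U$ is any small neighborhood of a point to which the conical orbit already returns. The unknown contributions of $\eta$ and $U$ cancel when we take the difference.

Several ingredients are borrowed. Step (1) is a form of the cocycle reduction theorem of Sarig \cite{Sar} and Raugi \cite{Rau}, combined with the basic lemma of \cite{ANSS}. We prove it by the conditional measure argument familiar from Katok--Spatzier \cite{KS}. Playing such a statement against approximate translations is the method of \cite{Sar,LS}. Moving mass by conjugates $ghg^{-1}$ with bounded multiplicity comes from the proof of \cite[Theorem 6.3]{CK}, and conjugates play a similar role in \cite{Rob,LO1,Kim}. Lemma \ref{lem:contract} is standard (compare \cite{Qui,KLP}), and Lemma \ref{lem:nest} is a relative of the nesting property of shadows in \cite[Section 5]{BCZZ1}.

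Beyond basic facts on Lie groups, convergence groups and measures, we quote two theorems. One is Benoist's non-arithmeticity theorem. The other is the Hopf--Tsuji--Sullivan dichotomy, which as in \cite{CK} enters the classification only after $\mu$ is known to be a Burger--Roblin measure.

\subsection{Organization}

Section \ref{sec:Hor} sets up horospherical foliations. Section \ref{sec:Dyn} contains the facts about transverse subgroups that we need. The classification is proved in Section \ref{sec:MC}, which ends with the proofs of the statements above.

\subsection{Notation}

A Radon measure \emph{on}, or \emph{supported on}, a Borel subset $Y$ is a non-zero Radon measure on the ambient space for which the complement of $Y$ is null. For a map $f$ into a normed space, $\osc_Y f:=\diam f(Y)$.

\section{Horospherical foliations of Lie groups}\label{sec:Hor}

Let $\fa=\Lie\As$. Let $\fa^+$ be the closed Weyl chamber for which $\Lie\Ns$ is the sum of the positive root spaces, and let $\Delta$ be the set of simple roots. Choose a maximal compact subgroup $\Ks$ with $\Gs=\Ks\As^+\Ks=\Ks\As\Ns$, where $\As^+=\exp\fa^+$. The Cartan and Jordan projections $\kappa,\la:\Gs\to\fa^+$ are given by
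$$
g\in\Ks(\exp\kappa(g))\Ks\qquad\text{and}\qquad\la(g)=\lim_{n\to\infty}\kappa(g^n)/n,
$$
and $\la$ is invariant under conjugation. Let $w_0\in\Ks$ represent the longest Weyl element. The opposition involution $\opp=-\operatorname{Ad}_{w_0}$ acts on $\fa$ and on $\Delta$, and $\kappa(g^{-1})=\opp(\kappa(g))$.

\begin{theorem}[\cite{Ben2}]\label{thm:Benoist}
If $\Ga<\Gs$ is Zariski dense, then $\la(\Ga)$ generates a dense subgroup of $\fa$.
\end{theorem}

Fix a non-empty $\theta\subset\Delta$. Let $p_\theta$ be the orthogonal projection of $\fa$ onto $\fa_\theta:=\bigcap_{\alpha\in\Delta\smallsetminus\theta}\ker\alpha$. The maps $\kappa_\theta:=p_\theta\circ\kappa$ and $\la_\theta:=p_\theta\circ\la$ take values in $\fa^+\cap\fa_\theta$, a cone that contains no line.

\subsection{The $\theta$-boundary}

Let $\Ps_\theta$ be the standard parabolic subgroup associated to $\theta$, so that $\Ps_\Delta=\Ps$, and let $\F_\theta:=\Gs/\Ps_\theta$. A pair in $\F_\theta\times\F_{\opp(\theta)}$ is \emph{in general position} if it lies in the $\Gs$-orbit of $(\Ps_\theta,w_0\Ps_{\opp(\theta)})$.

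Let $\Ns_\theta^-$ be the unipotent radical of the opposite parabolic subgroup $w_0\Ps_{\opp(\theta)}w_0^{-1}$. Its Lie algebra is the sum of the root spaces of those negative roots that involve some element of $\theta$. We use two standard facts.
\begin{enumerate}
\item[(F1)] The map $v\mapsto v\Ps_\theta$ is a homeomorphism from $\Ns_\theta^-$ onto the open set of points in general position with $w_0\Ps_{\opp(\theta)}$.
\item[(F2)] If $a_n\in\As^+$ and $\alpha(\log a_n)\to\infty$ for all $\alpha\in\theta$, then $a_nva_n^{-1}\to e$ uniformly for $v$ in compact subsets of $\Ns_\theta^-$.
\end{enumerate}

\subsection{Iwasawa cocycles and horospherical foliations}

For $g\in\Gs$ and $k\in\Ks$, write $gk\in\Ks(\exp u)\Ns$ with $u\in\fa$ and put $\sigma_\theta(g,k\Ps_\theta):=p_\theta(u)$. This gives a well-defined continuous map $\sigma_\theta:\Gs\times\F_\theta\to\fa_\theta$ satisfying
\begin{equation}\label{eq:cocycle}
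\sigma_\theta(gh,x)=\sigma_\theta(g,hx)+\sigma_\theta(h,x)
\end{equation}
\cite[Lemmas 6.1 and 6.2]{Qui}. By definition, $\sigma_\theta(k,\cdot)=0$ for $k\in\Ks$, and $\sigma_\theta(a,\Ps_\theta)=p_\theta(\log a)$ for $a\in\As$.

On $\Hor_\theta:=\F_\theta\times\fa_\theta$ we have commuting actions of $\Gs$ and $\fa_\theta$:
$$
g(x,u):=(gx,u+\sigma_\theta(g,x)),\qquad (x,u)+v:=(x,u+v).
$$
As a $\Gs$-space, $\Hor_\theta=\Gs/\Ns_\theta\Ss_\theta$, where $\Ps_\theta=\Ss_\theta(\exp\fa_\theta)\Ns_\theta$ is the Langlands decomposition. In particular $\Hor_\Delta=\Gs/\Ns\Ms$.

\subsection{Patterson--Sullivan measures and Burger--Roblin measures}

Let $\Ga<\Gs$ be discrete, $\delta\ge0$ and $\psi\in\fa_\theta^*$. A probability measure $\nu$ on $\F_\theta$ is a \emph{$\delta$-dimensional $\psi$-Patterson--Sullivan measure} of $\Ga$ if
$$
\frac{dg_*\nu}{d\nu}(x)=e^{-\delta\psi(\sigma_\theta(g^{-1},x))}\qquad\text{for all }g\in\Ga\text{ and }\nu\text{-a.e. }x.
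$$
Its \emph{Burger--Roblin measure} is the $\Ga$-invariant Radon measure
$$
d\mu_\nu^\BR(x,u):=e^{\delta\psi(u)}\,d\nu(x)\,du\qquad\text{on }\Hor_\theta.
$$
Let $\delta_\psi(\Ga)\in[0,\infty]$ be the infimum of those $s>0$ for which the series $\sum_{g\in\Ga}e^{-s\psi(\kappa_\theta(g))}$ converges. We say that $\nu$ is of \emph{divergence type} if $\delta=\delta_\psi(\Ga)$ and the series diverges at $s=\delta$.

Since $\Ga$ and $\Ns\Ms$ are unimodular, lifting to $\Gs$ identifies $\Ga$-invariant Radon measures on $\Hor_\Delta$ with $\Ns\Ms$-invariant Radon measures on $\Ga\ba\Gs$. This identification preserves ergodicity, and it defines Burger--Roblin measures on $\Ga\ba\Gs$.

\section{Dynamics of transverse subgroups}\label{sec:Dyn}

The \emph{limit set} $\La_\theta(\Ga)$ of a discrete subgroup $\Ga$ consists of all limits $\lim k_n\Ps_\theta$, where $k_na_n\ell_n\in\Ks\As^+\Ks$ is a sequence in $\Ga$ with $\alpha(\log a_n)\to\infty$ for every $\alpha\in\theta$. It is compact and $\Ga$-invariant. Put $\Theta:=\theta\cup\opp(\theta)$.

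\begin{definition}
The group $\Ga$ is \emph{$\Ps_\theta$-transverse} if
\begin{itemize}
\item $\alpha(\kappa(g_n))\to\infty$ for every $\alpha\in\theta$ and every sequence of distinct elements $g_n\in\Ga$, and
\item distinct points of $\La_\Theta(\Ga)$ are in general position.
\end{itemize}
It is \emph{non-elementary} if moreover $\#\La_\theta(\Ga)\ge3$.
\end{definition}

Passing to inverses shows that the first condition then holds for all $\alpha\in\Theta$. The projection $\La_\Theta(\Ga)\to\La_\theta(\Ga)$ is an equivariant homeomorphism \cite[Lemma 9.5]{KOW}.

In this section $\Ga$ is non-elementary and $\Ps_\theta$-transverse. We write $\La:=\La_\theta(\Ga)$ and fix a metric on $\La$.

\subsection{Contracting sequences}

We say that a sequence $g_n\in\Ga$ \emph{contracts from $q\in\La$ to $p\in\La$} if there is a continuous map $F:\La\smallsetminus\{q\}\to\fa_\theta$ such that
$$
g_ny\to p\qquad\text{and}\qquad\sigma_\theta(g_n,y)-\kappa_\theta(g_n)\to F(y)
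$$
uniformly for $y$ in compact subsets of $\La\smallsetminus\{q\}$. In that case, given $z\ne q$ and $\epsilon>0$, every sufficiently small neighborhood $U$ of $z$ in $\La$ satisfies
\begin{equation}\label{eq:osc}
\osc_{\overline U}\sigma_\theta(g_n,\cdot)\le\epsilon\qquad\text{for all large }n.
\end{equation}

\begin{lemma}\label{lem:contract}
Every sequence of distinct elements of $\Ga$ has a contracting subsequence.
\end{lemma}

\begin{proof}
Write $g_n=k_na_n\ell_n\in\Ks\As^+\Ks$, and pass to a subsequence along which $k_n\to k$ and $\ell_n\to\ell$. Then $p:=k\Ps_\theta$ lies in $\La$. Since $g_n^{-1}\in\ell_n^{-1}w_0\As^+\Ks$, the point $\tilde q:=\ell^{-1}w_0\Ps_\Theta$ lies in $\La_\Theta(\Ga)$. Let $q\in\La$ be its projection.

Any $y\in\La\smallsetminus\{q\}$ lifts to a point of $\La_\Theta(\Ga)$ different from $\tilde q$, and hence in general position with $\tilde q$. So $\ell y$ is in general position with $w_0\Ps_{\opp(\theta)}$. By (F1), $\ell y=v(y)\Ps_\theta$ for a continuous map $v:\La\smallsetminus\{q\}\to\Ns_\theta^-$.

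Let $Q\subset\La\smallsetminus\{q\}$ be compact. By (F1) again, for large $n$ and $y\in Q$ we have $\ell_ny=v_n(y)\Ps_\theta$, where $v_n\to v$ uniformly on $Q$. By (F2), $v_n'(y):=a_nv_n(y)a_n^{-1}\to e$ uniformly on $Q$. Thus $g_ny=k_nv_n'(y)\Ps_\theta\to p$ uniformly. Finally, \eqref{eq:cocycle} and $a_nv_n(y)=v_n'(y)a_n$ give
\begin{align*}
\sigma_\theta(g_n,y)&=\sigma_\theta(a_nv_n(y),\Ps_\theta)-\sigma_\theta(v_n(y),\Ps_\theta)\\
&=\kappa_\theta(g_n)+\sigma_\theta(v_n'(y),\Ps_\theta)-\sigma_\theta(v_n(y),\Ps_\theta).
\end{align*}
So we may take $F(y)=-\sigma_\theta(v(y),\Ps_\theta)$.
\end{proof}

In particular $\Ga$ acts on $\La$ as a convergence group. Every point of $\La$ arises as the point $p$ in the proof, so $\La$ is also the limit set of this action. We recall two basic facts about such actions \cite[Theorems 2B and 2S]{Tuk1}.
\begin{itemize}
\item The action of $\Ga$ on $\La$ is minimal.
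\item An element $\varphi$ of infinite order has fixed point set $\{\varphi^+,\varphi^-\}$, and $\varphi^{\pm n}\to\varphi^\pm$ locally uniformly on $\La\smallsetminus\{\varphi^\mp\}$. It is called \emph{loxodromic} if $\varphi^+\ne\varphi^-$.
\end{itemize}
A point $x\in\La$ is \emph{conical} if there are $g_n\in\Ga$ and distinct $z,q\in\La$ such that $g_n^{-1}x\to z$ and $g_n^{-1}y\to q$ for all $y\in\La\smallsetminus\{x\}$. The conical points form an invariant Borel set $\La_\theta^\con(\Ga)$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $x$ is conical, there is a sequence $g_n\in\Ga$ contracting from some $q$ to $x$ such that $g_n^{-1}x$ converges to a point $z\ne q$.
\item If $\varphi\in\Ga$ has infinite order, then a subsequence of $(\varphi^n)_{n\ge1}$ contracts from $\varphi^-$ to $\varphi^+$, and $\sigma_\theta(\varphi,\varphi^+)=\la_\theta(\varphi)$.
\item If $\varphi\in\Ga$ is not loxodromic, then $\la_\theta(\varphi)=0$, and $\sigma_\theta(\varphi,x)=0$ for every $x\in\La$ fixed by $\varphi$.
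\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g_n^{-1}y\to q$ for at least two points $y$. Then no element is repeated infinitely often, so a subsequence contracts from some $q'$ to some $p$. If $q'\ne q$, then $y=g_n(g_n^{-1}y)\to p$ for both points $y$, which is absurd. Hence $q'=q$.

For (1), apply this to the sequence in the definition of a conical point. As $z\ne q$, we also get $x=g_n(g_n^{-1}x)\to p$, so $p=x$.

For (2), apply it to $g_n=\varphi^n$ and $q=\varphi^-$. Clearly $p=\varphi^+$. For $y\ne\varphi^-$,
$$
\frac1n\sigma_\theta(\varphi^n,y)=\frac1n\sum_{j=0}^{n-1}\sigma_\theta(\varphi,\varphi^jy)\longrightarrow\sigma_\theta(\varphi,\varphi^+).
$$
Along the contracting subsequence, the left side also tends to $\la_\theta(\varphi)$.

Part (3) is clear when $\varphi$ has finite order. Otherwise $x=\varphi^+=\varphi^-$, and (2) gives $\la_\theta(\varphi)=\sigma_\theta(\varphi,x)=-\sigma_\theta(\varphi^{-1},x)=-\la_\theta(\varphi^{-1})$. This vector vanishes because $\fa^+$ contains no line.
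\end{proof}

\subsection{Nesting of translates}

The next lemma is the only covering property we need.

\begin{lemma}\label{lem:nest}
Let $U\subset\La$ be open, and let $W\subset U$ and $V\subset\La\smallsetminus\overline U$ be compact. Then the following set is finite:
$$
S:=\{\ga\in\Ga:\ \ga W\cap W\ne\emptyset,\ \ \ga V\cap V\ne\emptyset,\ \ \ga U\not\subset U,\ \ U\not\subset\ga U\}.
$$
\end{lemma}

\begin{proof}
Otherwise some sequence $\ga_n\in S$ contracts from $q$ to $p$. A compact set containing neither $p$ nor $q$ is disjoint from its image under $\ga_n$ for large $n$. So each of the disjoint sets $W$ and $V$ contains one of $p$ and $q$.

If $p\in W$ and $q\in V$, then $\ga_n\overline U\subset U$ for large $n$. If $q\in W$ and $p\in V$, then $\ga_n(\La\smallsetminus U)\subset\La\smallsetminus\overline U$ for large $n$, so $U\subset\ga_nU$. Both contradict $\ga_n\in S$.
\end{proof}

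\subsection{Patterson--Sullivan measures of transverse subgroups}

We quote the following part of the Hopf--Tsuji--Sullivan dichotomy.

\begin{theorem}[{\cite[Theorem 1.4]{CZZ}, \cite[Theorem 1.4]{KOW}, \cite[Proposition 10.1]{BCZZ2}}]\label{thm:HTS}
Let $\nu$ be a Patterson--Sullivan measure of $\Ga$ on $\F_\theta$.
\begin{enumerate}
\item If $\nu(\La_\theta^\con(\Ga))=1$, then $\nu$ is of divergence type.
\item If $\Ga$ is Zariski dense and $\nu$ is of divergence type, then $\nu(\La_\theta^\con(\Ga))=1$ and $\Ga$ acts ergodically on $(\La,\nu)$.
\end{enumerate}
\end{theorem}

The paper \cite{CZZ} treats measures on $\La$ when $\theta=\opp(\theta)$ and $\delta_\psi(\Ga)<\infty$. The homeomorphism $\La_\Theta(\Ga)\to\La$ removes the first restriction, and \cite{BCZZ2} removes the second. Measures not assumed to lie on $\La$ are covered by \cite{KOW}.

\subsection{Anosov and relatively Anosov subgroups}\label{subsec:Anosov}

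The group $\Ga$ is \emph{$\Ps_\theta$-Anosov} if it is hyperbolic and $\La$ is equivariantly homeomorphic to its Gromov boundary. It is \emph{Borel Anosov} if this holds with $\theta=\Delta$. It is \emph{relatively $\Ps_\theta$-Anosov} if it is relatively hyperbolic and $\La$ is equivariantly homeomorphic to its Bowditch boundary.

In the Anosov case every point of $\La$ is conical. In the relatively Anosov case the non-conical points are bounded parabolic, so there are countably many of them and their stabilizers contain no loxodromic element. See \cite{Tuk2,Bow}.

\section{Measure classifications}\label{sec:MC}

For a non-elementary $\Ps_\theta$-transverse subgroup $\Ga$, put
$$
\Spec_\theta(\Ga):=\{\la_\theta(\varphi):\varphi\in\Ga\text{ is loxodromic}\}.
$$
This set is \emph{non-arithmetic} if it generates a dense subgroup of $\fa_\theta$. Here is the main theorem.

\begin{theorem}\label{thm:main}
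Let $\Ga<\Gs$ be a non-elementary $\Ps_\theta$-transverse subgroup such that $\Spec_\theta(\Ga)$ is non-arithmetic. Every $\Ga$-invariant ergodic Radon measure on $\Hor_\theta$ supported on $\Rc_{\Ga,\theta}$ is a constant multiple of $\mu_\nu^\BR$, for a divergence-type Patterson--Sullivan measure $\nu$ of $\Ga$.
\end{theorem}

Normal subgroups cost nothing extra. So we fix a non-elementary $\Ps_\theta$-transverse subgroup $\Ga_0$ and a non-elementary normal subgroup $\Ga\triangleleft\Ga_0$. Theorem \ref{thm:main} only needs $\Ga=\Ga_0$. The set $\La_\theta(\Ga)$ is $\Ga_0$-invariant, so by minimality both groups have the same limit set $\La$, and both act minimally on it.

\subsection{Conditional measures on fibers}

The following lemma is known (see \cite{ANSS,Sar,Rau}) and uses no geometry. We include the proof.

\begin{lemma}\label{lem:fibers}
Let $\mu$ be a $\Ga$-invariant ergodic Radon measure on $\Hor_\theta$. There are a closed subgroup $H<\fa_\theta$ and a $\mu$-conull Borel set $X\subset\Hor_\theta$ with the following properties.
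\begin{enumerate}
\item If $\xi\in X$ and $\xi+v\in X$, then $v\in H$.
\item Translation by any $v\in H$ multiplies $\mu$ by a positive constant.
\item If $H=\fa_\theta$, then $\mu$ is a multiple of a Burger--Roblin measure of $\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a continuous $w:\fa_\theta\to(0,\infty)$ with $\int w(u)\,d\mu(x,u)=1$. Disintegrate $w\mu$ over its projection $\nu_0$ to $\F_\theta$, and divide by $w$. This gives a Borel family of non-zero Radon measures $\mu_x$ on $\fa_\theta$ with
$$
d\mu(x,u)=d\mu_x(u)\,d\nu_0(x).
$$
A set $D$ is $\nu_0$-null exactly when $D\times\fa_\theta$ is $\mu$-null, so $\nu_0$ is $\Ga$-quasi-invariant. For $g\in\Ga$, let $J_g>0$ be the density of the measure $D\mapsto\nu_0(gD)$ with respect to $\nu_0$. Apply the identity $\mu(D\times I)=\mu(g(D\times I))$ to all Borel sets $D$ and all rational boxes $I$ in some basis of $\fa_\theta$. We obtain
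\begin{equation}\label{eq:equiv}
\mu_x=J_g(x)\,\mu_{gx}(\,\cdot+\sigma_\theta(g,x))\qquad\text{for }\nu_0\text{-a.e. }x.
\end{equation}

For $\xi=(x,u)$, put $m_\xi:=\mu_x(\,\cdot+u)$. By \eqref{eq:equiv}, $m_{g\xi}$ and $m_\xi$ are proportional for $\mu$-a.e.\ $\xi$. The proportionality class of $m_\xi$ is determined by the countably many Borel functions $m_\xi(I)/m_\xi(I')\in[0,\infty]$, where $I,I'$ are rational boxes and $0/0:=0$. By ergodicity these functions are a.e.\ constant. So there are a conull Borel set $X$ and a Radon measure $m\ne0$ such that $m_\xi$ is a positive multiple of $m$ for all $\xi\in X$. Define
$$
H:=\{v\in\fa_\theta:\ m(\,\cdot+v)=c(v)\,m\text{ for some }c(v)>0\}.
$$
Since $m(\,\cdot+v)$ is non-zero and depends weak-$*$ continuously on $v$, the subgroup $H$ is closed and $c$ is a continuous homomorphism on it.

Part (1) follows from $m_{\xi+v}=m_\xi(\,\cdot+v)$. For $\nu_0$-a.e.\ $x$ the fiber over $x$ meets $X$, so $\mu_x$ is a multiple of a translate of $m$. This gives (2).

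If $H=\fa_\theta$, then $c=e^\psi$ for some $\psi\in\fa_\theta^*$, and $e^{-\psi}m$ is translation invariant. Hence $d\mu_x(u)=b(x)e^{\psi(u)}du$ with $b(x)>0$ for a.e.\ $x$. The measure $\nu:=b\nu_0$ is finite because $\mu$ is Radon. Now \eqref{eq:equiv} reads
$$
\frac{d(g^{-1})_*\nu}{d\nu}(x)=\frac{J_g(x)\,b(gx)}{b(x)}=e^{-\psi(\sigma_\theta(g,x))}.
$$
After normalization, $\nu$ is a $1$-dimensional $\psi$-Patterson--Sullivan measure, and $\mu$ is a multiple of $\mu_\nu^\BR$.
\end{proof}

\subsection{Approximate translations}

Let $\epsilon>0$, and let $U,U'\subset\La$ be open with $\overline U\subset U'$. For $r>0$ put
$$
\Ga_0(r):=\{g\in\Ga_0:\ \diam gU'<r\ \text{ and }\ \osc_{\overline U}\sigma_\theta(g,\cdot)\le\epsilon\}.
$$
We consider the $G_\delta$ set
$$
L(U,U',\epsilon):=\bigcap_{r>0}\ \bigcup_{g\in\Ga_0(r)}gU.
$$

\begin{proposition}\label{prop:translate}
Let $\mu$ be a $\Ga$-invariant Radon measure on $\Hor_\theta$. Let $h\in\Ga$ satisfy $h\overline U\subset U$, and let $B\subset\fa_\theta$ be the closed $\epsilon$-neighborhood of $\sigma_\theta(h,\overline U)$. Then there is $C<\infty$ such that
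$$
\mu(E)\le C\,\mu(E+B)\qquad\text{for every compact }E\subset L(U,U',\epsilon)\times\fa_\theta.
$$
\end{proposition}

\begin{proof}
Let $S$ be the finite set given by Lemma \ref{lem:nest} for $\Ga_0$, with $W:=h\overline U$ and $V:=\La\smallsetminus U'$. Put $C:=\#S+1$. Since $\#\La\ge3$, we may take $r>0$ so small that two sets of diameter less than $r$ cannot cover $\La$.

By compactness, the projection of $E$ to $\La$ is covered by finitely many sets $g_1U,\dots,g_NU$ with $g_i\in\Ga_0(r)$. Choose $N$ minimal, so that none of these sets is contained in another. By the choice of $r$, any two of the sets $g_iV$ meet. Hence, if $i\ne j$ and $g_iW$ meets $g_jW$, then $g_i^{-1}g_j\in S$. It follows that
\begin{equation}\label{eq:overlap}
\text{each point of $\La$ lies in at most $C$ of the sets }g_iW.
\end{equation}

Put $E_i:=E\cap(g_iU\times\fa_\theta)$ and $\ga_i:=g_ihg_i^{-1}$, which lies in $\Ga$ by normality. Let $(x,u)\in E_i$ and write $x=g_iy$ with $y\in U$. Then $\ga_ix=g_ihy$ lies in $g_iW\subset g_iU$, so it is within distance $r$ of $x$. By \eqref{eq:cocycle},
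$$
\sigma_\theta(\ga_i,x)=\sigma_\theta(h,y)+\big(\sigma_\theta(g_i,hy)-\sigma_\theta(g_i,y)\big)\in B.
$$
Thus $\ga_iE_i$ is contained both in $g_iW\times\fa_\theta$ and in the closed $r$-neighborhood $Y_r$ of $E+B$ in $\La\times\fa_\theta$. By invariance and \eqref{eq:overlap},
$$
\mu(E)\le\sum_i\mu(E_i)=\sum_i\mu(\ga_iE_i)\le C\,\mu(Y_r).
$$
The compact sets $Y_r$ have finite measure and decrease to $E+B$ as $r\to0$.
\end{proof}

\subsection{Quasi-invariance under translations}

\begin{theorem}\label{thm:qi}
Let $\mu$ be a $\Ga$-invariant ergodic Radon measure on $\Hor_\theta$ supported on $\Rc_{\Ga_0,\theta}$. For every loxodromic $\varphi\in\Ga$, translation by $\la_\theta(\varphi)$ multiplies $\mu$ by a positive constant. If $\Spec_\theta(\Ga)$ is non-arithmetic, then $\mu$ is a multiple of a Burger--Roblin measure of $\Ga$.
\end{theorem}

\begin{proof}
Let $H$ and $X$ be as in Lemma \ref{lem:fibers}. By that lemma, it suffices to prove that $\la_\theta(\varphi)\in H$. Fix $\epsilon>0$ and a countable basis $\mathcal B$ of open subsets of $\La$.

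Call a triple $(U,U',\varphi_1)$ \emph{admissible} if $U,U'\in\mathcal B$ satisfy $\overline U\subset U'$, and $\varphi_1$ is a conjugate of $\varphi$ in $\Ga$ such that
\begin{equation}\label{eq:adm}
\varphi_1^-\notin\overline U\qquad\text{and}\qquad\osc_{\overline U}\sigma_\theta(\varphi_1^n,\cdot)\le\epsilon\ \text{ for infinitely many }n\ge1.
\end{equation}
We claim that every $x\in\La_\theta^\con(\Ga_0)$ lies in $L(U,U',\epsilon)$ for some admissible triple. Take $g_n\in\Ga_0$ and $z\ne q$ as in Lemma \ref{lem:basic}(1). By minimality, $\varphi$ has a conjugate $\varphi_1$ with $\varphi_1^-\ne z$. Choose $U'\in\mathcal B$ containing $z$ with $q\notin\overline{U'}$, so that $\diam g_nU'\to0$. Now apply \eqref{eq:osc} at $z$, both to $(g_n)$ and to the contracting sequence of powers of $\varphi_1$ from Lemma \ref{lem:basic}(2). For any small enough $U\in\mathcal B$ containing $z$, the triple is admissible and $\osc_{\overline U}\sigma_\theta(g_n,\cdot)\le\epsilon$ for large $n$. Since $x\in g_nU$ for large $n$, the claim follows.

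There are only countably many admissible triples. So for one of them there is a compact set
$$
E\subset X\cap\big(L(U,U',\epsilon)\times\fa_\theta\big)\qquad\text{with}\qquad\mu(E)>0.
$$
As $\la_\theta(\varphi_1)=\la_\theta(\varphi)$, we may assume that $\varphi_1=\varphi$.

By minimality, there is $\eta\in\Ga$ with $\eta\varphi^+\in U$. Put $h_n:=\eta\varphi^n$. Since $\varphi^n\to\varphi^+$ uniformly on $\overline U$, we have $h_n\overline U\subset U$ for all large $n$. Let $B_n$ be the closed $\epsilon$-neighborhood of $\sigma_\theta(h_n,\overline U)$. By Proposition \ref{prop:translate}, the set $E+B_n$ has positive measure, so it meets $X$. As $E\subset X$, Lemma \ref{lem:fibers}(1) shows that $B_n$ meets $H$. In other words, for all large $n$ there is $y_n\in\overline U$ with
$$
\dist\big(\sigma_\theta(h_n,y_n),H\big)\le\epsilon.
$$

The difference of two consecutive such vectors is within $2\epsilon$ of $H$. By \eqref{eq:cocycle}, it equals
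\begin{align*}
\sigma_\theta(h_{n+1},y_{n+1})-\sigma_\theta(h_n,y_n)
={}&\big[\sigma_\theta(\eta\varphi,\varphi^ny_{n+1})-\sigma_\theta(\eta,\varphi^ny_n)\big]\\
&+\big[\sigma_\theta(\varphi^n,y_{n+1})-\sigma_\theta(\varphi^n,y_n)\big].
\end{align*}
By Lemma \ref{lem:basic}(2), the first bracket converges to
$$
\sigma_\theta(\eta\varphi,\varphi^+)-\sigma_\theta(\eta,\varphi^+)=\sigma_\theta(\varphi,\varphi^+)=\la_\theta(\varphi).
$$
By \eqref{eq:adm}, the second bracket has norm at most $\epsilon$ for infinitely many $n$. Therefore $\dist(\la_\theta(\varphi),H)\le3\epsilon$. Since $\epsilon$ is arbitrary and $H$ is closed, $\la_\theta(\varphi)\in H$.
\end{proof}

\subsection{Proof of the rigidity}

Let $\mu$ be as in Theorem \ref{thm:main}. By Theorem \ref{thm:qi} with $\Ga_0=\Ga$, it is a multiple of $\mu_\nu^\BR$ for some Patterson--Sullivan measure $\nu$ of $\Ga$. Since $\mu$ is supported on $\Rc_{\Ga,\theta}$, we have $\nu(\La_\theta^\con(\Ga))=1$. So $\nu$ is of divergence type by Theorem \ref{thm:HTS}(1). This proves Theorem \ref{thm:main}.\qed

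\subsection{Ergodicity of Burger--Roblin measures}

Suppose that $\Ga$ is Zariski dense and $\Ps_\theta$-transverse. Its limit set is Zariski dense in $\F_\theta$ \cite{Ben1}, so $\Ga$ is non-elementary. By Theorem \ref{thm:Benoist} and Lemma \ref{lem:basic}(3), $\Spec_\theta(\Ga)$ is non-arithmetic. Thus Theorem \ref{thm:main} applies, and it yields its own converse. For hypertransverse subgroups the converse is due to Kim \cite{Kim}.

\begin{corollary}\label{cor:ergodic}
Let $\Ga<\Gs$ be Zariski dense and $\Ps_\theta$-transverse, and let $\nu$ be a divergence-type Patterson--Sullivan measure of $\Ga$ on $\F_\theta$. Then $\mu_\nu^\BR$ is supported on $\Rc_{\Ga,\theta}$ and is $\Ga$-ergodic.
\end{corollary}

\begin{proof}
The measure $\mu:=\mu_\nu^\BR$ is supported on $\Rc_{\Ga,\theta}$ by Theorem \ref{thm:HTS}(2). Choose $w$ as in the proof of Lemma \ref{lem:fibers}. By the ergodic decomposition theorem \cite[Theorem 1.1]{GS}, the quasi-invariant probability measure $w\mu$ is an average of ergodic probability measures with the same Radon--Nikodym cocycle. Dividing by $w$, we write $\mu$ as an average of $\Ga$-invariant ergodic Radon measures $\mu_t$. Almost every $\mu_t$ is supported on $\Rc_{\Ga,\theta}$, and is therefore quasi-invariant under $\fa_\theta$ by Theorem \ref{thm:main}.

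Let $Y\subset\Hor_\theta$ be a $\Ga$-invariant Borel set and let $v\in\fa_\theta$. For almost every $t$, the sets $Y$ and $Y+v$ are both $\mu_t$-null or both $\mu_t$-conull. Hence $\mu(Y\triangle(Y+v))=0$. By Fubini's theorem, the slice $\{u:(x,u)\in Y\}$ is Lebesgue null or conull for $\nu$-a.e.\ $x$. The set of $x$ with conull slice is $\Ga$-invariant, so it is $\nu$-null or $\nu$-conull by Theorem \ref{thm:HTS}(2). Thus $Y$ is $\mu$-null or $\mu$-conull.
\end{proof}

\subsection{Theorems in the introduction}

Theorem \ref{thm:transverse} is the combination of Theorem \ref{thm:main} and Corollary \ref{cor:ergodic}. If $\Ga$ is Borel Anosov, then $\Rc_{\Ga,\Delta}=\E_{\Ga,\Delta}$, and this set corresponds to $\E_\Ga$ under the identification at the end of Section \ref{sec:Hor}. So Theorem \ref{thm:Anosov} is a special case.

\begin{proof}[Proof of Corollary \ref{cor:rel}]
By ergodicity, $\Rc_{\Ga,\theta}$ is conull or null. If it is conull, Theorem \ref{thm:main} gives (1).

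Suppose it is null. By Section \ref{subsec:Anosov}, some fiber $\{x\}\times\fa_\theta$ has positive measure, where $x$ is not conical and is fixed by no loxodromic element. By Lemma \ref{lem:basic}(3), the stabilizer of $x$ acts trivially on this fiber. Disjoint subsets of the fiber therefore have disjoint $\Ga$-saturations. By ergodicity, the restriction of $\mu$ to the fiber is a point mass. So $\mu$ is a multiple of the counting measure on one $\Ga$-orbit. As $\mu$ is Radon, this orbit meets each compact set in finitely many points, and hence is closed.
\end{proof}

\end{document}
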